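\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LS}{\textsc{$p$-Local Search on potential $\Phi$}}

\begin{document}
\title{Tight Bounds for Minimizing Rosenthal Potential\\ in Multicast Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multicast game, $n$ players choose paths from a common source to their terminals and share the costs of the arcs. We ask how fast one can decide whether the potential of a strategy profile can be lowered by rerouting at most $k$ players. Fomin, Golovach, Nederlof and Pilipczuk solved this problem in time $\binom nk 3^kN^{O(1)}$, where $N$ is the size of the game, and proved it $W[1]$-hard. We strengthen both results. Let $\lambda=\log(2+k/\log N)$. We show that
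\begin{itemize}
\item For arbitrary non-increasing real cost functions, the problem is solvable in time $\binom nk2^kN^{O(\lambda)}$, and hence in time $\binom nk(2+\eps)^kN^{O(\log(1/\eps))}$;
\item All three factors are necessary for pure dynamic programming: for all $n\geq k\geq2$, tropical circuits need $\binom nk2^kN^{\Omega(\lambda)-1}$ gates;
\item For Rosenthal potential the problem is $W[SAT]$-hard, even at a Nash equilibrium. Moreover, running time $f(k)\,n^{(1-\eps)k}N^{O(1)}$ would give an exponential improvement over exhaustive search for satisfiability of arbitrary Boolean formulas.
\end{itemize}
For $k=n$ the algorithm finds an equilibrium of minimum potential. Its trade-off appears to be new even for weighted \textsc{Steiner Tree}.
\end{abstract}

\section{Introduction}

Users who receive the same data from one server can save by sharing links, and a selfish user picks the route on which its own share is smallest. The \emph{multicast game} \cite{ADKTWR,CCLNO} models this situation. Each of $n$ players selects a path from the root of a directed network to its terminal, and the cost of an arc is divided equally among its users.

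This is a congestion game, so its Nash equilibria are the local minima of the potential introduced by Rosenthal \cite{Rosenthal}. A global minimum is an equilibrium whose cost is within a factor $O(\log n)$ of the social optimum \cite{ADKTWR}, but it is NP-hard to compute \cite{CCLNO}. Between these two notions lies $k$-exchange local search, where up to $k$ players are rerouted at once.

Fomin, Golovach, Nederlof and Pilipczuk \cite{FGNP} showed that the $k$-exchange neighbourhood can be searched in time $\binom nk3^kN^{O(1)}$, where $N$ is the size of the game. Their algorithm handles all non-increasing cost functions. They also proved the problem $W[1]$-hard, by a reduction that turns a $k$-clique into a move of $k(k-1)$ players. This leaves open both the right exponent of $n$ and the right base in place of $3$. We know of no later improvement of either result.

More is known for \textsc{Steiner Tree} with $k$ terminals, the special case of global minimization in which only the first user of an arc contributes to the potential. The $3^k$ algorithm of Dreyfus and Wagner \cite{DW}, which has a counterpart for concave-cost flows \cite{EMV}, was improved to $(2+\eps)^kN^{f(\eps)}$ by M\"olle, Richter and Rossmanith \cite{MRR}. Fuchs et al.\ \cite{FKMRRW} obtained $f(\eps)=O(\sqrt{\eps^{-1}\log\eps^{-1}})$, and Vygen \cite{Vygen} gave the bound $2^kN^{O(\log k)}$. For small integer costs, fast subset convolution gives $2^kN^{O(1)}$ \cite{BHKK}. That method does not directly help with Rosenthal potential, whose values have denominators exponential in the number of players. The recently announced refutations of the Exponential Time Hypothesis \cite{Claude,OpenAI} have led to subexponential algorithms for \textsc{Steiner Tree} in the number of \emph{vertices} \cite{HM} and for \textsc{Set Cover} with \emph{small} sets \cite{KKN}. These do not improve the bounds above in terms of $k$.

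\paragraph{Our results.} Logarithms are binary, and we write
\[
\lambda(k,N)=\log\Bigl(2+\frac{k}{\log N}\Bigr).
\]
\begin{itemize}
\item We search the neighbourhood in time $\binom nk2^kN^{O(\lambda(k,N))}$ (Theorem~\ref{thm:main}). This replaces $3^k$ by $(2+\eps)^k$ at the price of a factor $N^{O(\log(1/\eps))}$. For \textsc{Steiner Tree}, this exponent is exponentially smaller than that of \cite{FKMRRW}. We combine the precomputation of small subtrees from \cite{MRR,FKMRRW} with a boundary of logarithmic size, as in \cite{Vygen}. The boundary is kept on a stack, in the order used by Sethi and Ullman \cite{SU} to evaluate expressions.

\item One would like to replace $N^{O(\lambda)}$ by $N^{O(1)}$. We prove that this is impossible for \emph{pure dynamic programming}, that is, for algorithms that apply a fixed sequence of minima and additions to the costs. Both our algorithm and that of \cite{FGNP} are of this kind. The lower bound is unconditional, and it matches Theorem~\ref{thm:main} for all $2\le k\le n$ up to the constants in the exponent of $N$ (Theorem~\ref{thm:pure}). The proof uses the exchange method of Jerrum and Snir \cite{JS}; see also \cite{Jukna}. Trees that are hard to bisect were used in monotone complexity by Hrube\v{s} and Yehudayoff \cite{HY}. Kluk and Nederlof \cite{KN} proved lower bounds on pure dynamic programming for connectivity problems in terms of pathwidth.

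\item For unrestricted algorithms and Rosenthal potential, we raise $W[1]$-hardness to $W[SAT]$-hardness (Theorem~\ref{thm:hard}). The reduction increases the parameter only by $2$. Consequently, the exponent $k$ of $n$ is optimal unless satisfiability of Boolean formulas with $m$ variables and size $S$ can be decided in time $2^{(1-\delta)m}S^{O(1)}$ for some $\delta>0$. Hypotheses of this type were studied by Abboud et al.\ \cite{AHVW}. To our knowledge, the methods of \cite{Claude,OpenAI} give no such algorithm.
\end{itemize}
Theorem~\ref{thm:pure} concerns algorithms that work for all non-increasing cost functions, which is the setting of Theorem~\ref{thm:main} and of \cite{FGNP}. We do not settle whether an algorithm outside this model, or one tailored to Rosenthal potential, can achieve $\binom nk2^kN^{O(1)}$. For general costs and $k=n$, this would solve weighted \textsc{Steiner Tree} in time $2^kN^{O(1)}$, which as far as we know is open.

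\section{Preliminaries}

\paragraph{Multicast game and Rosenthal potential.}
A \emph{network} consists of a directed graph $G=(V,E)$, a root $r$, and a set $\Pi=\{1,\dots,n\}$ of players with terminals $t_1,\dots,t_n\in V$. Its size is $N=|V|+|E|+n$. An \emph{arena} is a network with \emph{admissible} costs $c_e(1)\geq\dots\geq c_e(n)\geq0$ for every arc $e$. Here $c_e(h)$ is the price paid by each user of $e$ when $e$ has $h$ users.

A \emph{strategy profile} $s$ assigns an $(r,t_i)$-path to every player $i$. The \emph{load} $n_e(s)$ is the number of these paths that contain $e$. The potential of $s$ is
\[
\Phi(s)=\sum_{e\in E}F_e(n_e(s)),\qquad\text{where } F_e(h)=\sum_{j=1}^hc_e(j).
\]
Each $F_e$ is non-decreasing and concave with $F_e(0)=0$, and hence subadditive. Adding a player raises $\Phi$ by the total price that this player then pays. Thus $s$ is a Nash equilibrium if and only if no single player can lower $\Phi$.

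\emph{Rosenthal potential} is the case $c_e(h)=c_e/h$. Then $F_e(h)=c_e\H(h)$, where $\H(h)=1+\frac12+\dots+\frac1h$. As in \cite{FGNP}, arithmetic operations and comparisons on costs take unit time.

\paragraph{Parameterized complexity.}
The class $W[SAT]$ consists of the problems with an FPT reduction to the following one: given a Boolean formula over $\wedge,\vee,\neg$ and a parameter $k$, is there a satisfying assignment with exactly $k$ true variables? We have
\[
FPT\subseteq W[1]\subseteq W[2]\subseteq\dots\subseteq W[SAT]\subseteq W[P];
\]
see \cite{FG} for background.

\paragraph{Local search.}
Let $D(s,s')$ be the number of players whose paths in $s$ and $s'$ differ. The problem of \cite{FGNP} is the following.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\LS\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} An arena, a strategy profile $s$, and an integer $1\le k\le n$.\\
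\textbf{Problem:} Is there a profile $s'$ with $D(s,s')\le k$ and $\Phi(s')<\Phi(s)$?
\end{minipage}}

\paragraph{Pure dynamic programming.}
Fix a network, a profile $s$ and an integer $k$. A \emph{tropical circuit} has input gates labelled by variables $c_e(h)$ or by the constant $0$. Every other gate computes the minimum or the sum of two earlier gates. The circuit \emph{solves $k$-exchange at $s$} if it outputs $\min\{\Phi(s'):D(s,s')\le k\}$ for all admissible costs. It may depend arbitrarily on the network, on $s$ and on $k$.

\section{Minimizing the potential}

In this section we prove the following theorem.

\begin{theorem}\label{thm:main}
\LS{} is solvable in time
\[
\binom nk\cdot2^k\cdot N^{O(\lambda(k,N))}.
\]
In particular, for every $0<\eps\le\frac12$ it is solvable in time $\binom nk(2+\eps)^kN^{O(\log(1/\eps))}$. The algorithm finds a best profile in the neighbourhood, and $k$-exchange is solved by tropical circuits of the same size.
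\end{theorem}

For $v\in V$ and $\emptyset\ne Y\subseteq\Pi$, let $\Psi(v,Y)$ be the minimum potential of the game with root $v$ and players $Y$. It is $+\infty$ if this game has no profile. Let $d_h(v,u)$ be the distance from $v$ to $u$ under the arc lengths $F_e(h)$. We start from a form of the recurrence of \cite{DW,EMV,FGNP}.

\begin{lemma}\label{lem:rec}
We have $\Psi(v,\{i\})=d_1(v,t_i)$, and for $|Y|\geq2$,
\[
\Psi(v,Y)=\min_{u\in V,\ \emptyset\ne Y'\subsetneq Y}\bigl\{d_{|Y|}(v,u)+\Psi(u,Y')+\Psi(u,Y\setminus Y')\bigr\}.
\]
\end{lemma}

\begin{proof}
The first equality is clear. For ``$\le$'', send all players along a shortest $(v,u)$-path, continue along optimal profiles for $Y'$ and $Y\setminus Y'$, and shorten the resulting walks to paths. The bound follows because every $F_e$ is non-decreasing and subadditive.

For ``$\geq$'', let $s$ be an optimal profile. Give each arc $e$ used by $s$ the length $c_e(n_e(s))$, and let $s'$ route the players along a shortest-path out-tree of the graph formed by these arcs. By concavity,
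\[
\Phi(s')-\Phi(s)\le\sum_{e:\,n_e(s)>0}c_e(n_e(s))\bigl(n_e(s')-n_e(s)\bigr)\le0 .
\]
So $s'$ is optimal too. Let $u$ be the end of the longest common prefix of its paths. If some player of $Y$ has terminal $u$, let $Y'$ consist of this player. Otherwise let $Y'$ be the set of players leaving $u$ by one fixed arc of $s'$. The prefix contributes at least $d_{|Y|}(v,u)$. The prefix, the remaining arcs used by $Y'$, and the remaining arcs used by $Y\setminus Y'$ are pairwise disjoint, which gives the inequality.
\end{proof}

Evaluating this recurrence for all $Y$ takes $3^n$ steps. We evaluate it only for sets of logarithmic size, and assemble larger sets on a stack.

\begin{theorem}\label{thm:fpt}
In an arena with $k$ players and size at most $N$, a profile of minimum potential can be found in time $2^kN^{O(\lambda(k,N))}$.
\end{theorem}

\begin{proof}
Let $\lambda=\lambda(k,N)$ and $q=\min\{k,\lceil\log N\rceil\}$. The number of sets of at most $q$ players is at most $(ek/q)^q=N^{O(\lambda)}$, and each has at most $2N$ subsets. So Lemma~\ref{lem:rec} gives all values $\Psi(v,Y)$ with $|Y|\le q$ in time $N^{O(\lambda)}$. Put
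\[
\tau(h)=1+\max\{0,\lceil\log(h/q)\rceil\},
\]
and note that $\tau(k)=O(\lambda)$.

A \emph{state} is a pair $(Z,\sigma)$, where $Z\subseteq\Pi$ and $\sigma=(v_1,h_1)\cdots(v_l,h_l)$ is a sequence of length $l\le\tau(k)$. Here the $v_i$ are vertices and the $h_i$ are positive integers with sum $|Z|$. There are two kinds of transitions between states.
\begin{itemize}
\item \emph{Push.} For $v\in V$ and $Y\subseteq\Pi\setminus Z$ with $1\le|Y|\le q$, go from $(Z,\sigma)$ to $(Z\cup Y,\sigma(v,|Y|))$ at cost $\Psi(v,Y)$.
\item \emph{Join.} For $v\in V$, go from $(Z,\sigma(u,h)(u,h'))$ to $(Z,\sigma(v,h+h'))$ at cost $d_{h+h'}(v,u)$.
\end{itemize}

\begin{claim}\label{cl:stack}
The minimum cost of going from the empty state to $(\Pi,(r,k))$ is $\Psi(r,\Pi)$.
\end{claim}

\begin{proof}
Suppose that $(Z,(v_1,h_1)\cdots(v_l,h_l))$ is reached at cost $\gamma$. Then $Z$ has a partition into sets $Y_i$ with $|Y_i|=h_i$ and $\sum_i\Psi(v_i,Y_i)\le\gamma$. Indeed, a push clearly preserves this property, and a join preserves it by Lemma~\ref{lem:rec}. So the minimum cost is at least $\Psi(r,\Pi)$.

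For the converse we prove the following by induction on $|Y|$. If $Y\cap Z=\emptyset$ and $|\sigma|+\tau(|Y|)\le\tau(k)$, then one can go from $(Z,\sigma)$ to $(Z\cup Y,\sigma(v,|Y|))$ at cost at most $\Psi(v,Y)$. For $|Y|\le q$ one push suffices. Otherwise let $u$ and $Y'$ attain the minimum in Lemma~\ref{lem:rec}, where $|Y'|\geq|Y|/2$. Then $\tau(|Y'|)\le\tau(|Y|)$ and $\tau(|Y\setminus Y'|)\le\tau(|Y|)-1$. We may therefore apply the induction hypothesis first to $(u,Y')$ and then to $(u,Y\setminus Y')$, and finish with a join. Taking the empty state, $v=r$ and $Y=\Pi$ proves the claim.
\end{proof}

A push enlarges $Z$, while a join keeps $Z$ and shortens $\sigma$. Hence the graph of transitions is acyclic. It has at most $2^k(N^2+1)^{\tau(k)}$ states, each with $N^{O(\lambda)}$ outgoing transitions, so a cheapest path is found in the stated time. The first part of the proof of Claim~\ref{cl:stack} and the first part of the proof of Lemma~\ref{lem:rec} turn this path into an optimal profile.
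\end{proof}

The step from global minimization to local search is that of \cite{FGNP}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider each set $X$ of exactly $k$ players; its members are allowed to keep their paths. Let $m_e$ be the load of $e$ due to the other players. The costs $c'_e(h)=c_e(m_e+h)$ are admissible. The least potential obtainable by rerouting $X$ is $\sum_eF_e(m_e)$ plus the minimum potential of the game with players $X$ and costs $c'$. Theorem~\ref{thm:fpt} gives the first bound.

If distances are computed by the Floyd--Warshall algorithm, the optimal value is obtained by a fixed sequence of minima and additions. Infinite entries depend only on the network and can be omitted. This gives the circuit.

Finally, $\log(2+x)\le\log(1/\eta)+2\eta(2+x)$ for all $x\geq0$ and $\eta>0$. With $x=k/\log N$, this gives
\[
N^{C\lambda(k,N)}\le N^{C\log(1/\eta)+4C\eta}\cdot2^{2C\eta k}
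\]
for any constant $C\geq1$. For $\eta=\eps/(8C)$ the last factor is at most $(1+\eps/2)^k$.
\end{proof}

\section{Limits of pure dynamic programming}

We now show that Theorem~\ref{thm:main} is tight for tropical circuits.

\begin{theorem}\label{thm:pure}
Let $n\geq k\geq2$ and $M\geq n^{32}$ be integers. There are a network with $n$ players and size $N\in[M,M^3]$, and a profile $s$, such that every tropical circuit solving $k$-exchange at $s$ has at least
\[
\binom nk\cdot2^k\cdot N^{\lambda(k,N)/120-1}
\]
gates.
\end{theorem}

Take $n=k$ large and $M=2^{\lceil\eps k\rceil}$. Then $(2+\eps)^k\le2^kN$ and $\lambda(k,N)\geq\log\frac1{6\eps}$. So circuits of size $(2+\eps)^kN^C$ require $C=\Omega(\log(1/\eps))$ as $\eps\to0$. In particular, size $2^{k+o(k)}N^{O(1)}$ is impossible.

The proof uses the fact that $1/2$ is hard to approximate in base $3$.

\begin{lemma}\label{lem:ternary}
Let $p\geq1$, and let $\xi$ be a sum of at most $p$ terms $\pm3^{-d}$ with integers $d\geq0$. Then $|\xi-\frac12|\geq\frac12\,9^{-p}$.
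\end{lemma}

\begin{proof}
For an integer $t\geq0$, let $\rho_t$ be the sum of $3^{t-d}$ over the terms with $d>t$. Then $3^t\xi$ is within $\rho_t$ of an integer. Since $\sum_t\rho_t\le p/2$, some $t<2p$ has $\rho_t\le\frac14$. The number $3^t/2$ is at distance $\frac12$ from the integers, so $3^t|\xi-\frac12|\geq\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
We define a large family of moves, charge each move to a gate, and show that few moves are charged to any one gate.

\medskip
\noindent\textbf{Construction.}
Take a root $r$, distinct terminals $t_1,\dots,t_n$, and $M$ vertices called \emph{hubs}. Add an arc from $r$ to every hub, and from every hub to every other hub. For each hub $v$ and player $i$, add a $(v,t_i)$-path $R_{v,i}$ with $2n+1$ arcs and new inner vertices. We call it a \emph{link}, and denote its $2j$-th arc by $e_{v,i,j}$.

In the profile $s$, player $j$ uses a path $P_j$ that starts at $r$, traverses the arcs $e_{v,i,j}$ for all pairs $(v,i)$, and ends at $t_j$. The order is arbitrary, except that the last pair has $i\ne j$. All other arcs of $P_j$ are new and are called \emph{connectors}. Clearly $M\le N\le M^3$. Note that an $(r,t_i)$-path without connectors passes through hubs and then traverses one whole link.

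A \emph{neighbour} is a profile $s'$ with $D(s,s')\le k$. Player $j$ \emph{stays} if it uses $P_j$.

Let $T$ be the following rooted tree with $k$ leaves, where $h(x)$ denotes the number of leaves in the subtree of a node $x$. A node with $h(x)\geq3$ has three children, among which the leaves are divided as equally as possible. A node with $h(x)=2$ has two children. Then $T$ has fewer than $2k$ nodes. By induction, a node $x$ at depth $d$ satisfies
\begin{equation}\label{eq:depth}
\lfloor k/3^d\rfloor\le h(x)\le\lceil k/3^d\rceil .
\end{equation}

A \emph{move} is a pair $\omega=(\varphi,\pi)$ of injections, where $\varphi$ maps the nodes of $T$ to hubs and $\pi$ maps the leaves of $T$ to players. Let $X_\omega$ be the image of $\pi$. The move defines a neighbour $s_\omega$. For every leaf $x$, player $\pi(x)$ goes from $r$ through the images of the nodes on the root-to-$x$ path of $T$, and then along $R_{\varphi(x),\pi(x)}$. All other players stay.

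Let $a_\omega$ be the $0/1$ vector whose coordinate $(e,h)$ is $1$ exactly when $h\le n_e(s_\omega)$. Thus $\Phi(s_\omega)=\langle a_\omega,c\rangle$. For a vector $y$ with these coordinates, put $E(y)=\{e:y_{e,1}>0\}$.

We need one family of test costs. Let $J$ be a set of $n-k$ players. Let $A$ be a set of arcs that contains the paths $P_j$ for $j\in J$ and no other connectors, and let $\kappa$ be the number of connectors in $A$. Define admissible costs $c^A$ as follows:
\[
c^A_e(h)=\begin{cases}
1&\text{if $e$ is a connector in $A$,}\\
\kappa+1&\text{if $e\notin A$ and $h=1$,}\\
0&\text{otherwise.}
\end{cases}
\]
In a neighbour that uses only arcs of $A$, no player outside $J$ can stay, so all players of $J$ stay. They already contribute $\kappa$ to the potential. Hence:
\begin{itemize}
\item[$(*)$] A neighbour has potential at most $\kappa$ under $c^A$ if and only if it uses only arcs of $A$, the players of $J$ stay, and the other players use no connector.
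\end{itemize}

\noindent\textbf{From a circuit to derivations.}
Fix a circuit solving $k$-exchange at $s$. A \emph{derivation} is a tree obtained by unfolding the circuit from its output, keeping one argument of every minimum and both arguments of every sum. Each of its nodes is a copy of a gate. It carries the vector counting the occurrences of the variables $c_e(h)$ below it. The vector at the top is \emph{produced} by the circuit. The circuit computes the minimum of $\langle y,c\rangle$ over the produced vectors $y$. So for each produced $y$ and each admissible $c$, some neighbour has potential at most $\langle y,c\rangle$.

Every $a_\omega$ is produced. Indeed, by $(*)$, the profile $s_\omega$ is the unique best neighbour under the costs $c^{E(a_\omega)}$. It remains so after small perturbations, and hence on a non-empty open set of admissible costs. There the circuit computes the linear form $\langle a_\omega,c\rangle$. Finitely many hyperplanes cannot cover an open set, so one of the produced vectors equals $a_\omega$.

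Fix a derivation of each $a_\omega$. For a node with vector $b$, let $I(b)$ be the set of players $i$ such that an arc of $E(b)$ enters $t_i$.

\begin{claim}\label{cl:exchange}
Let $\omega=(\varphi,\pi)$ and $\omega'=(\varphi',\pi')$ be moves whose derivations contain copies of the same gate, with vectors $b$ and $b'$. Let $I=I(b)$, and let $Z$ be the set of nodes $x$ of $T$ such that $\varphi(x)$ lies in the image of $\varphi'$. Then:
\begin{itemize}
\item[(i)] $I(b')=I$.
\item[(ii)] If two leaves $x,x'$ of $T$ lie in one component of $T-Z$, then $\pi(x)\in I$ if and only if $\pi(x')\in I$.
\item[(iii)] If $X_\omega\ne X_{\omega'}$, then $Z$ contains all leaves $x$ with $\pi(x)\in I$, or all leaves $x$ with $\pi(x)\notin I$.
\end{itemize}
\end{claim}

\begin{proof}
Write $a_\omega=b+\bar b$ and $a_{\omega'}=b'+\bar b'$. The sets $E(b)$ and $E(\bar b)$ are disjoint. Exchanging the two subtrees of the derivations shows that
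\[
y=b+\bar b'\qquad\text{and}\qquad y'=b'+\bar b
\]
are produced. Set $c_e(1)=1$ for $e\notin E(y)$ and all other costs to $0$. Then $\langle y,c\rangle=0$, so some neighbour uses only arcs of $E(y)$. The same holds for $y'$.

Each of $s_\omega$ and $s_{\omega'}$ uses exactly one arc entering each terminal. Since $E(y)$ enters every terminal, $I(b')\subseteq I$. The reverse inclusion follows from $y'$, which proves (i). Thus exactly one arc of $E(y)$ enters $t_i$. It is the arc of $s_\omega$ if $i\in I$, and the arc of $s_{\omega'}$ otherwise. For $y'$ the roles are reversed.

Let $J$ be the set of players whose terminal is entered by a connector of $E(y)$, and define $J'$ in the same way for $y'$. With brackets denoting indicators, every player $j$ satisfies
\begin{equation}\label{eq:J}
[j\in J]+[j\in J']=[j\notin X_\omega]+[j\notin X_{\omega'}].
\end{equation}
In a neighbour inside $E(y)$ at least $n-k$ players stay, and they all belong to $J$. The same holds for $J'$. By \eqref{eq:J} we get $|J|=|J'|=n-k$. Therefore $E(y)$ contains $P_j$ for all $j\in J$, and $E(y')$ contains $P_j$ for all $j\in J'$.

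For a connector $e$ of $P_j$, the sum $y_{e,1}+y'_{e,1}$ equals the right-hand side of \eqref{eq:J}. Hence $y_{e,1}=[j\in J]$. Also $y_{e,h}=0$ for $h\geq2$. So $c^{E(y)}$ is defined, and $\langle y,c^{E(y)}\rangle=\kappa$. By $(*)$, the set $E(y)$ contains an $(r,t_i)$-path without connectors for every $i\notin J$. The same holds for $E(y')$ and $i\notin J'$.

To prove (ii), let $x\notin Z$ be a leaf with $i=\pi(x)\in I$. Then $i\notin J$, and the path just found in $E(y)$ ends with $R_{\varphi(x),i}$. Follow it backwards. The profile $s_{\omega'}$ enters no hub $\varphi(x')$ with $x'\notin Z$, so the path must enter such a hub by the arc of $s_\omega$, and this arc lies in $E(b)$. In particular, if $x^*$ is the top node of the component of $x$ in $T-Z$, then the arc of $s_\omega$ entering $\varphi(x^*)$ lies in $E(b)$. For a leaf with $\pi(x)\notin I$, the same argument with $y'$ puts this arc in $E(\bar b)$. These sets are disjoint, so (ii) follows.

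To prove (iii), pick $j\in X_{\omega'}\setminus X_\omega$. By \eqref{eq:J}, $j$ lies in $J$ or in $J'$. Suppose that $j\in J'$ and that some leaf $x\notin Z$ has $i=\pi(x)\in I$. The arc $e=e_{\varphi(x),i,j}$ lies on $R_{\varphi(x),i}$, which is contained in $E(y)$. It also lies on $P_j$, which is contained in $E(y')$. But $s_{\omega'}$ does not use $e$, so $y_{e,1}+y'_{e,1}\le1$, a contradiction. If $j\in J$, the symmetric argument excludes a leaf $x\notin Z$ with $\pi(x)\notin I$.
\end{proof}

\noindent\textbf{From derivations to the number of gates.}
In the derivation of $a_\omega$, give a node with vector $b$ the weight $|I(b)\cap X_\omega|$. The top has weight $k$, inputs have weight at most $1$, and weights add at sums. So there is a sum node of weight greater than $k/2$ whose two children have weight at most $k/2$. Charge $\omega$ to the gate of one such node.

Fix a gate $g$ and a move $\omega'$ charged to it. By Claim~\ref{cl:exchange}(i), the two arguments of $g$ determine disjoint sets $I_1,I_2$ of players, which are the same for all moves charged to $g$. Put
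\[
X_1=X_{\omega'}\cap I_1,\qquad X_2=X_{\omega'}\cap I_2,\qquad X_3=X_{\omega'}\setminus(I_1\cup I_2).
\]
The sizes $k_1,k_2,k_3$ of these sets are at most $k/2$. Let $m$ be the smallest of them. Under the multinomial distribution with probabilities $k_l/k$, the outcome $(k_1,k_2,k_3)$ is the most likely of at most $(k+1)^2$ outcomes. Hence
\begin{equation}\label{eq:multi}
\binom{k}{k_1,k_2,k_3}\geq\frac{\prod_l(k/k_l)^{k_l}}{(k+1)^2}\geq\frac{2^{k-m}3^m}{(k+1)^2}\geq\frac{2^{k+m/2}}{(k+1)^2}.
\end{equation}

We bound the probability that a uniformly random move $\omega$ is charged to $g$. Define $Z$ as in Claim~\ref{cl:exchange}, and write $\lambda=\lambda(k,N)$. There are at most $(2k)^z$ sets of $z$ nodes, and each is contained in $Z$ with probability at most $(2k/M)^z$. So
\begin{equation}\label{eq:Z}
\Pr[|Z|=z]\le(4k^2/M)^z\le27^{-z}M^{-z/2}.
\end{equation}

Suppose first that $\omega$ is charged to $g$ and $X_\omega\ne X_{\omega'}$. The heavier child has weight in $(k/4,k/2]$, so Claim~\ref{cl:exchange}(iii) gives $|Z|>k/4$. By \eqref{eq:Z}, this has probability at most $2M^{-k/8}$. Since $\binom nk2^k\le n^{2k}\le M^{k/16}$ and $\lambda\le k$, this probability is at most
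\begin{equation}\label{eq:first}
\frac{2M^{-\lambda/40}}{\binom nk2^k}.
\end{equation}

Now suppose that $\omega$ is charged to $g$ and $X_\omega=X_{\omega'}$. Let $z=|Z|$. Partition the leaves of $T$ into \emph{cells}: the leaves in one component of $T-Z$ form a cell, and each leaf in $Z$ is a cell by itself. There are at most $3z+1$ cells. By Claim~\ref{cl:exchange}(ii), $\pi$ maps every cell into one of $X_1,X_2,X_3$.

The cell of a component with top node $x$ has size $h(x)-\sum h(x')$, where the sum is over the nodes $x'\in Z$ whose parent lies in the component. So the largest $k_l$ is a signed sum of at most $p=4z+1$ numbers $h(x)$. It is also within $m/2$ of $k/2$. By \eqref{eq:depth} and Lemma~\ref{lem:ternary}, we get $\frac k2\,9^{-p}\le\frac m2+p$. Thus $k\le9^p(m+2p)\le27^p(m+1)$, and
\[
z\geq z_0:=\max\Bigl\{0,\ \frac1{20}\log\frac k{m+1}-\frac14\Bigr\}.
\]

Given $\varphi$, there are at most $3^{3z+1}$ ways to assign the cells to $X_1,X_2,X_3$. The independent injection $\pi$ realizes a given assignment, with image $X_{\omega'}$, with probability at most $1/\bigl(\binom nk\binom k{k_1,k_2,k_3}\bigr)$. Summing over $z\geq z_0$ and using \eqref{eq:multi} and \eqref{eq:Z}, the present case has probability at most
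\begin{equation}\label{eq:second}
\frac{6(k+1)^2}{\binom nk2^k}\cdot M^{-z_0/2}\,2^{-m/2}.
\end{equation}

Put $\theta=k/\log M$ and $\mu=(m+1)/\log M$. Since $\mu\geq\log\mu$,
\[
M^{z_0/2}\,2^{m/2}\geq\tfrac1{\sqrt2}\,M^{\frac1{40}\log(\theta/\mu)-\frac18+\frac\mu2}\geq\tfrac1{\sqrt2}\,M^{\frac1{40}\log\theta-\frac18}.
\]
The left-hand side is also at least $1$. As $\lambda\le2+\max\{0,\log\theta\}$ and $M\geq2^{32}$, it is at least $M^{\lambda/40-1/5}$.

We now add \eqref{eq:first} and \eqref{eq:second} and use $6(k+1)^2M^{1/5}+2\le M$. A random move is charged to $g$ with probability at most $M^{1-\lambda/40}/\bigl(\binom nk2^k\bigr)$. Every move is charged to some gate, so there are at least $\binom nk2^kM^{\lambda/40-1}$ gates. The theorem follows from $N^{1/3}\le M\le N$.
\end{proof}

\section{Intractability of local search at an equilibrium}

The last theorem applies to unrestricted algorithms and to Rosenthal potential itself.

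\begin{theorem}\label{thm:hard}
Let $\Phi$ be Rosenthal potential.
\begin{itemize}
\item[(a)] \LS{} is $W[SAT]$-hard.
\item[(b)] Suppose that it is solvable in time $f(k)\,n^{(1-\eps)k}N^{O(1)}$ for some function $f$ and some $0<\eps<1$. Then satisfiability of Boolean formulas with $m$ variables and size $S$ can be decided in time $2^{(1-\eps/2)m}S^{O(1)}$.
\end{itemize}
Both statements hold even if the arc costs are integers bounded by $N^{O(1)}$ and the given profile is a Nash equilibrium that cannot be improved by rerouting fewer than $k$ players.
\end{theorem}

We first rephrase formulas as reachability questions. The set of true variables will then correspond to a set of rerouted players.

\begin{lemma}\label{lem:dag}
Given a formula $\psi$ with variables $z_1,\dots,z_p$ and an integer $1\le k<p$, one can construct in polynomial time a digraph $\Gamma$ on $\{0,\dots,L\}$ with the following properties. Every arc $(i,i')$ has $i<i'$. Some vertices other than $0$ and $L$ carry a label from $\{1,\dots,p\}$. For every set $X$ of exactly $k$ labels, $\psi$ is satisfied by making exactly the variables indexed by $X$ true if and only if $\Gamma$ has a $(0,L)$-path with no label in $X$.
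\end{lemma}

\begin{proof}
Push all negations to the variables. For each subformula we build an acyclic digraph with an unlabelled source and an unlabelled sink. For $\neg z_j$, take a path with one inner vertex, labelled $j$.

For $z_j$, take $p-k$ layers, each having one vertex for every label other than $j$. Join the source to the first layer and the last layer to the sink. Join each vertex to the vertices of larger label in the next layer. A path avoiding $X$ exists if and only if $p-k$ labels other than $j$ lie outside $X$, that is, if and only if $j\in X$.

Use series composition for $\wedge$ and parallel composition for $\vee$. Finally, number the vertices topologically, with the source first and the sink last.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given $\psi$ and $1\le k<p$, take $\Gamma$ from Lemma~\ref{lem:dag}. We build an instance of local search with parameter $K=k+2$ and $p+100K^2+2$ players.

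As in \cite{FGNP}, the rerouted players must share an expensive arc to a new vertex $r'$. The new ingredient is a player who then walks through $\Gamma$ along arcs shared with the players who stay.

\medskip
\noindent\textbf{Construction.}
Let $m_j$ be the number of vertices labelled $j$. Put
\[
\ell=p+100K^2,\qquad\alpha=2KL+1,\qquad U=4(\alpha L+2L+K+2).
\]
For integers $-1\le x\le K$, let $g(x)=4U\ell\,(\H(\ell)-\H(\ell-x))$. For $x\geq0$ we have $g(x)-4Ux=4U\sum_{i=0}^{x-1}\frac i{\ell-i}$, and $g(-1)+4U=\frac{4U}{\ell+1}$. Hence
\begin{equation}\label{eq:g}
4Ux\le g(x)\le4Ux+U/40 .
\end{equation}
Define
\[
W=\Bigl\lceil\frac{g(k)+9U}{\H(K)}\Bigr\rceil,\qquad\rho=W\H(K)-g(k)-9U,\qquad R=\lfloor\alpha L+2+\rho\rfloor .
\]
Then $0\le\rho<K$ and
\begin{equation}\label{eq:R}
\alpha L+1<R-\rho\le\alpha L+2 .
\end{equation}

The network has vertices $r,r',r_1,r_2,t^*,t_1,\dots,t_p$, and two vertices $i^-,i^+$ for every vertex $i$ of $\Gamma$. Its arcs are the following.
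\begin{itemize}
\item Three \emph{trunks}: $(r,r')$ of cost $W$, $(r,r_1)$ of cost $4U\ell$, and $(r,r_2)$ of cost $6U$.
\item A \emph{vertex arc} $(i^-,i^+)$ for every $i$. It has cost $2$ if $i$ is labelled, and cost $1$ otherwise.
\item A \emph{step arc} $(i^+,i'^-)$ of cost $\alpha(i'-i)-1$ for every arc $(i,i')$ of $\Gamma$.
\item For every label $j$, new arcs of cost $0$, called \emph{connectors}, that form an $(r_1,t_j)$-path $Q_j$ together with the vertex arcs labelled $j$. The path visits these vertex arcs in \emph{decreasing} order of $i$.
\item Arcs $(r',t_j)$ of cost $2m_j$, an arc $(r_2,L^+)$ of cost $R$, and arcs $(r',0^-)$, $(r',t^*)$, $(r_2,t^*)$ of cost $0$.
\end{itemize}
The players and their paths in $s$ are as follows.
\begin{itemize}
\item For each label $j$, a \emph{selector} with terminal $t_j$ uses $(r,r_1)$ followed by $Q_j$.
\item There are $100K^2$ players with terminal $r_1$. They have only one possible path.
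\item A \emph{helper} with terminal $t^*$ uses the path $r,r_2,t^*$.
\item A \emph{verifier} with terminal $L^+$ uses the path $r,r_2,L^+$.
\end{itemize}
The construction takes polynomial time, and all costs are polynomially bounded integers. The load of $(r,r_1)$ in $s$ is $\ell$, so lowering it by $x$ saves $g(x)$.

\medskip
\noindent\textbf{From a satisfying assignment to an improving profile.}
Suppose that $|X|=k$ and that $\Gamma$ has a $(0,L)$-path avoiding $X$. Reroute the helper and the selectors in $X$ through $r'$ directly to their terminals. Reroute the verifier through $r'$ and along this path.

The trunks change the potential by $W\H(K)-g(k)-9U=\rho$. Each rerouted selector saves $2m_j$ on $Q_j$ and pays $2m_j$ on $(r',t_j)$. The verifier saves $R$. It pays $1$ on each of its vertex arcs, since the labelled ones are shared with a selector who stays. So it pays $\alpha L+1$ on vertex arcs and step arcs together. The total change is $\rho-R+\alpha L+1$, which is negative by \eqref{eq:R}.

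\medskip
\noindent\textbf{From an improving profile to a satisfying assignment.}
Let $D(s,s')\le K$ and $\Phi(s')<\Phi(s)$. The arcs other than trunks contribute at most $R+2L\le U/4$ to $\Phi(s)$. Hence the change $\Delta$ in the contribution of the trunks is less than $U/4$.

Every path uses exactly one trunk. Selectors cannot use $(r,r_2)$, and the helper cannot use $(r,r_1)$. Let $h\le K$ be the load of $(r,r')$ in $s'$, and let $\nu\in\{0,1,2\}$ be the number of players who left $(r,r_2)$. The load of $(r,r_1)$ drops by $h-\nu\geq-1$. The saving on $(r,r_2)$ is $0$, $3U$ or $9U$ for $\nu=0,1,2$, respectively. By \eqref{eq:g},
\begin{equation}\label{eq:Delta}
\Delta\geq W\H(h)-4Uh-\frac U{40}+\begin{cases}0&\text{if }\nu=0,\\U&\text{if }\nu=1,\\-U&\text{if }\nu=2.\end{cases}
\end{equation}
We show that $h=K$ and $\nu=2$. Note that $W\H(K)\geq(4K+1)U$.

Suppose that $1\le h<K$. The function $u(h)=(4K+1)\H(h)/\H(K)-4h$ is concave. Since $K\geq3$, we have $\frac{11}6\le\H(K)\le\frac{2K}3$, and so
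\[
u(1)\geq2,\qquad u(K-1)=5-\frac{4+1/K}{\H(K)}\geq2 .
\]
Thus $W\H(h)-4Uh\geq2U$, and \eqref{eq:Delta} gives $\Delta>U/4$, a contradiction.

Suppose that $h=0$. Then the helper stays, so $\nu\le1$, and \eqref{eq:Delta} excludes $\nu=1$. So only selectors change their paths, and $\Delta=0$. The only $(r_1,t_j)$-path without a step arc is $Q_j$. Hence $s'$ uses a step arc, which adds at least $\alpha-1>2L$ to the potential. At most $2L$ can be saved on vertex arcs, so $s'$ is not improving.

Therefore $h=K$, and \eqref{eq:Delta} excludes $\nu\le1$. The rerouted players are thus the helper, the verifier and a set $X$ of exactly $k$ selectors. All of them go through $r'$, and $\Delta=\rho$. In particular, no move of fewer than $K$ players is improving, so $s$ is always a Nash equilibrium.

It remains to consider the arcs other than trunks. Remove the $K$ rerouted players from $s$, which saves $R+2\sum_{j\in X}m_j$ on these arcs. Then insert their new paths one at a time, starting with the verifier, and let $\beta$ be the price that the verifier pays on these arcs when inserted. A selector $j\in X$ either uses $(r',t_j)$ and pays $2m_j$, or leaves $0^+$ by a step arc and pays at least $(\alpha-1)/K=2L\geq2m_j$. Hence
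\[
0>\Phi(s')-\Phi(s)\geq\rho-R+\beta,
\]
and \eqref{eq:R} gives $\beta<\alpha L+2$.

The path of the verifier from $0^-$ to $L^+$ consists of vertex arcs joined by step arcs and connectors. It pays $2$ on a vertex arc with a label in $X$, and $1$ on every other vertex arc. Connectors lead to smaller vertices of $\Gamma$, so the differences $i'-i$ of its step arcs sum to at least $L$. The first vertex arc, the step arcs, and one unit on the vertex arc after each step arc already cost at least $\alpha L+1$. A connector, or a label in $X$, would add at least $1$ more. So the verifier follows a $(0,L)$-path of $\Gamma$ avoiding $X$. By Lemma~\ref{lem:dag}, $X$ satisfies $\psi$. This proves (a).

\medskip
\noindent\textbf{The exponent of $n$.}
For (b) we group variables as P\u{a}tra\c{s}cu and Williams did for \textsc{Dominating Set} \cite{PW}. Let $k$ be a constant to be chosen. Take a formula of size $S$ with $m$ variables, where we may assume that $k$ divides $m$, and split the variables into $k$ equal blocks. Introduce a new variable for each block and each assignment to it, so $p=k2^{m/k}$.

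Replace every literal by the disjunction of the new variables of its block whose assignments satisfy it. Add the condition that every block has a true new variable. The resulting formula has size $O(Sp)$. It has a satisfying assignment with exactly $k$ true variables if and only if the original formula is satisfiable.

Our reduction turns it into a game with $n=O(2^{m/k})$ players and parameter $k+2$. The assumed algorithm therefore decides satisfiability in time
\[
O\bigl(2^{((1-\eps)(k+2)+C)\,m/k}\,S^C\bigr),
\]
where $C$ does not depend on $k$. Choosing $k\geq2(C+2)/\eps$ proves (b).
\end{proof}

\end{document}
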